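# Coulomb interaction-driven controlled-Z gate for electrons on helium with a proven fidelity bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Coulomb interaction entangles the motion of electrons held in neighboring traps on superfluid helium. Simulations of a controlled-Z (CZ) gate based on this effect have reached a fidelity of 0.996 in 9.4 ns. We prove that a CZ gate with average fidelity above 0.9998 exists at a duration below 3.4 ns. We keep the qubit frequency range and anharmonicities of the earlier work and use a slightly weaker Coulomb coupling, but we replace its finite-element trap by exactly solvable wells. The proof treats the full one-dimensional two-electron Hamiltonian, with no basis truncation, dipole approximation or rotating-wave approximation. Four real conditions on a time-symmetric pulse remove the swap, leakage and phase errors within the six lowest levels. We show that these conditions have a solution, and we bound the remaining error explicitly.

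## I. Introduction

Controlled entanglement is the basic resource of a quantum processor, and the accuracy of the entangling gate usually limits what the processor can do. This accuracy is hard to predict when each qubit occupies two levels of a weakly anharmonic spectrum, since the interaction also couples the levels that a reduced model leaves out.

Electrons above liquid helium are qubits of this kind. They were proposed for quantum computing early on [1,2], and their lateral motion can be coupled to microwave resonators [3]. Beysengulov *et al.* [4] used configuration interaction (CI) calculations to find double-well configurations with the entangled eigenstates needed for two-qubit gates. They also found that the usual effective Hamiltonian does not reproduce the computed ZZ coupling. Leinonen *et al.* [5] simulated gates in that device. They obtained fidelities of 0.996 for CZ in 9.4 ns and 0.999 for $\sqrt{i\mathrm{SWAP}}$ in 2.9 ns. Later simulations treat $\sqrt{i\mathrm{SWAP}}$ gates in a register of model quartic wells [6]. To our knowledge, Ref. [5] gives the best CZ gate reported for this system.

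Here we construct a CZ gate whose error is about twenty times smaller and whose duration is almost three times shorter. Several ingredients are known. The triple avoided crossing of qubits with opposite anharmonicities is due to Zhao *et al.* [7], and the synchronization of swap and leakage oscillations to Barends *et al.* [8]. Scale-invariant driving [9] has been used for gates between atoms [10]. Our contribution is a proof that all errors within the six lowest levels can be cancelled at once in the Coulomb problem, together with explicit control of all higher levels. No simulation enters: the numbers below are evaluations of the formulas given.

Section II introduces the model and the gate conditions. Section III contains the main result and a comparison with the effective Hamiltonian of Ref. [4]. Section IV concludes, and the appendices contain the estimates.

## II. Device and Theory

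### A. Device design

As in Refs. [4,5], two distinguishable electrons move along one axis, each confined to its own well. We set $\hbar=m_e=1$ and measure energy in units of $h\times1$ GHz. The units of time and length are then 0.159 ns and 135.7 nm, and the Coulomb constant is $\kappa=2565$.

For $A\in\{L,R\}$ we use the Pöschl–Teller wells [11]

$$
U_A(y)=\frac{(\omega_A-\beta_A/2)(\omega_A-3\beta_A/2)}{2\beta_A}\tan^2\!\big(\sqrt{\beta_A}\,y\big). \tag{1}
$$

Relative to the ground state, their levels are $\epsilon^A_n=n\omega_A+\tfrac12n(n-1)\beta_A$. We take

$$
\omega_L=12,\quad \omega_R=13,\quad 0.95\le\beta_L\le1.08,\quad 0.95\le-\beta_R\le1.07. \tag{2}
$$

The left well is confined to $|y|<\pi/(2\sqrt{\beta_L})$. The right well has a $\tanh^2$ shape, and we close it by hard walls at $|y|=2$.

The well centers are a distance $d$ apart. We write $J=2\kappa/d^3$ and allow $1.75\le J\le2.4$, so that $d$ lies between 1.74 and 1.95 µm.

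### B. Model Hamiltonian

Let $x_A$ be the displacement of electron $A$ from its well center, counted away from the other electron. The Hamiltonian is

$$
H_{\rm lab}=\sum_A\Big[-\tfrac12\partial_{x_A}^2+v^A(x_A,t)\Big]+\frac{\kappa}{d+x_L+x_R},
$$

$$
v^A(x,t)=\frac{U_A(x/\gamma_A)}{\gamma_A^2}-\frac{\ddot\gamma_A}{2\gamma_A}x^2-\frac{\kappa}{d+x}. \tag{3}
$$

The last term of $v^A$ is a static bias that offsets the other electron's repulsion. A single parameter $\lambda(t)\in[-0.08,0]$ sets both widths through $\gamma_{L,R}=(1\pm\lambda)^{-1/2}$.

For each electron we substitute $\psi(x)=\gamma^{-1/2}e^{i\dot\gamma x^2/2\gamma}\tilde\psi(y)$ with $y=x/\gamma$ [9]. Up to a scalar, this gives exactly

$$
H(\lambda)=D+W,\qquad D=(1+\lambda)h_L+(1-\lambda)h_R. \tag{4}
$$

Here $h_A$ is $-\tfrac12\partial_y^2+U_A$ minus its ground energy, and

$$
W=J_\lambda\,y_Ly_R\,f(u,v),\qquad f=\frac{2+u+v}{2(1+u)(1+v)(1+u+v)}, \tag{5}
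$$

with $J_\lambda=J/\sqrt{1-\lambda^2}$, $u=x_L/d$ and $v=x_R/d$. Since $\dot\gamma_A=0$ at both ends of our pulse, the substitution maps idle eigenstates to idle eigenstates. The gate can therefore be computed from Eq. (4).

### C. State ansatz

Let $|mn\rangle$ be the eigenstates of $D$, with energies $D_{mn}$. We call the states with $m+n=N$ *band* $N$. For a given band, $P$ denotes its projector and $Q=1-P$.

For $N=0,1,2$ the exact eigenstates span the range of $P+X$, where $X=QXP$ is real and solves

$$
H(P+X)=(P+X)H_N,\qquad H_N=PH(P+X). \tag{6}
$$

This is Bloch's construction [12]. Appendix C proves that $X$ exists and that these subspaces contain the six lowest levels $E_0,\dots,E_5$. We write $\Pi_N$ for their orthogonal projectors.

### D. Gate operation

The idle configuration, $\lambda=-0.08$, has qubit frequencies near 11.04 and 14.04 GHz. Its eigenstates closest to $|00\rangle,|01\rangle,|10\rangle,|11\rangle$ form the computational basis. At $\lambda=0$ the states $|20\rangle,|11\rangle,|02\rangle$ are nearly degenerate, as in configuration III of Ref. [4].

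The pulse starts with the ramp

$$
\lambda(t)=-0.08\,[1-S(t/\tau)],\qquad S(x)=10x^3-15x^4+6x^5,\qquad \tau=\tfrac53. \tag{7}
$$

It then stays at $\lambda=0$ and returns symmetrically, with total duration $T=2s+\tau$. The ramp lasts 0.265 ns. The rms width of $\dot\lambda$ is $\sigma=\tau/\sqrt{28}$, or 0.05 ns, equal to that of the fastest ramp scanned in Ref. [5].

We use the same figure of merit as Ref. [5], the average gate fidelity [13]

$$
F=\frac{\operatorname{Tr}\mathcal U\mathcal U^\dagger+|\operatorname{Tr}\mathcal U|^2}{20}\ \ge\ \frac{|\operatorname{Tr}\mathcal U|^2}{16}. \tag{8}
$$

Here $\mathcal U$ is the computational block of the propagator, multiplied by the inverse CZ gate and by single-qubit $Z$ rotations.

### E. Configurational search

Let $\psi_j(t)$ be the exact evolution of computational state $j$. Let $\varphi_j(t)$ be its evolution under Kato's generator $H+i[\dot\Pi_N,\Pi_N]$, which keeps it in the range of $\Pi_N$ [14]. Duhamel's formula gives, at $t=T/2$,

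$$
\sum_{j\in\text{band }N}\|\psi_j-\varphi_j\|^2\le\eta_N^2,\qquad \eta_N=\int_0^{T/2}\|\dot\Pi_N\Pi_N\|_2\,dt, \tag{9}
$$

where $\|\cdot\|_2$ is the Hilbert–Schmidt norm.

Define $\chi=\int_0^{T/2}(E_1+E_2-E_0)\,dt$. We look for parameters such that

$$
\text{(i) }\varphi_{10}(T/2)\text{ is real up to a phase},\qquad \text{(ii) }\operatorname{Re}\big[e^{i\chi}\varphi_{11}(T/2)\big]=0. \tag{10}
$$

Condition (i) is one real equation, and condition (ii) is three. Together they imply

$$
1-F\le\eta_0^2+\eta_1^2+\eta_2^2. \tag{11}
$$

To prove this, note that band 1 is a two-dimensional space with a real basis. By orthogonality, (i) makes $\varphi_{01}$ real up to a phase as well. Thus each $\varphi_j(T/2)$ is $e^{i\theta_j}$ times a real function.

The determinant of the band-1 evolution gives $\theta_{01}+\theta_{10}=-\int(E_1+E_2)\,dt$ modulo $\pi$, and $\theta_{00}=-\int E_0\,dt$. Condition (ii) then yields

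$$
\theta_{11}-\theta_{10}-\theta_{01}+\theta_{00}=\pi/2 \pmod\pi .
$$

Hence $\operatorname{diag}(e^{2i\theta_j})$ is a CZ gate up to $Z$ rotations and a global phase.

Because $H$ is real and the pulse is symmetric, the propagator of the second half is the transpose of that of the first, a standard fact in pulse design. The $j$th diagonal element of the full propagator is therefore $\int\psi_j(T/2)^2\,dy_Ldy_R$. It follows that

$$
\operatorname{Re}\,\mathcal U_{jj}=1-2\big\|\operatorname{Im}\big[e^{-i\theta_j}\psi_j(T/2)\big]\big\|^2\ge1-2\|\psi_j-\varphi_j\|^2 .
$$

Equations (8) and (9) now give Eq. (11). This argument does not depend on the shape of the wells.

## III. Results and Discussion

### A. Configurational results

We parametrize the anharmonicities by

$$
\beta_L=1+p+\tfrac{13}{12}q,\qquad \beta_R=-1+p-\tfrac{12}{13}q. \tag{12}
$$

**Main result.** *There exist*

$$
J\in[1.75,2.4],\quad p\in[-0.031,0.031],\quad q\in[-0.005,0.042],\quad s\in[8.8,9.8] \tag{13}
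$$

*for which the Hamiltonian (3), driven by the pulse (7), performs a CZ gate with*

$$
F>0.9998,\qquad T<3.4\ \text{ns}. \tag{14}
$$

The box (13) lies within the ranges (2). Appendix C shows that, throughout these ranges,

$$
(\eta_0,\eta_1,\eta_2)\le(0.0024,\ 0.0060,\ 0.0121). \tag{15}
$$

Appendix D shows that Eq. (10) has a solution in the box. Equation (11) then gives $1-F<1.9\times10^{-4}$, and $T\le21.27$ in our units, which is 3.39 ns.

| | Ref. [5] | This work |
|---|---|---|
| CZ infidelity | $4\times10^{-3}$ (simulated) | $<1.9\times10^{-4}$ (proved) |
| Duration | 9.4 ns | $<3.4$ ns |
| Electron separation | about 1.5 µm | $\ge1.74$ µm |
| Wells | seven electrodes | Eq. (3) |

The mechanism is simple. The state $|11\rangle$ makes one Rabi cycle through $|20\rangle$ and $|02\rangle$, while the off-resonant $|01\rangle$–$|10\rangle$ oscillation makes three. The parameter $q$ makes the idle $|11\rangle$ state nearly orthogonal to the dark state of the triple crossing, and $p$ corrects the conditional phase. Leading-order estimates of the solution are $d\approx1.83$ µm, $\beta_L\approx1.015$, $\beta_R\approx-1.013$ and $T\approx3.2$ ns.

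### B. Effective Hamiltonian

The proof also supplies an effective Hamiltonian with error bounds. Let $M_N$ contain the diagonal energies $D_{mn}$ and the exchange elements

$$
g=\langle10|W|01\rangle,\qquad g_L=\langle20|W|11\rangle,\qquad g_R=\langle02|W|11\rangle .
$$

With $c=-6.5\times10^{-5}J_\lambda^2$, Appendix C proves

$$
\|H_N-M_N-(N+1)c\|\le\delta_N,\qquad(\delta_0,\delta_1,\delta_2)=(0.3,\ 1.2,\ 4.2)\ \text{MHz}. \tag{16}
$$

To leading order, the Thomas–Reiche–Kuhn sum rule fixes the couplings:

$$
g=\frac{J}{2\sqrt{\omega_L\omega_R}},\qquad g_A^2=2g^2\,\frac{\omega_A}{\omega_A+\beta_A}. \tag{17}
$$

The effective model of Ref. [4] instead sets $g_L=g_R=\sqrt2\,g$.

The difference is visible in the published CI data. At the triple crossing, Eq. (17) gives the middle eigenstate a weight $\omega_L^2/(\omega_L^2+\omega_R^2)$ on $|02\rangle$. For the frequencies of Ref. [4], about 13.2 and 14.2 GHz, this weight is 0.464. The CI value is 0.461, whereas equal couplings give 0.5. This is only a consistency check, since those wells need not be symmetric. The same data give $J\approx2.5$, above our whole range.

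Unequal couplings are also one reason why opposite anharmonicities do not cancel the ZZ coupling. With $\Delta=\omega_L-\omega_R$ and $\beta_L=-\beta_R=\beta$, second-order perturbation theory gives

$$
\zeta\approx\frac{g_R^2-g_L^2}{\Delta+\beta}=\frac{2g^2\beta}{\Delta+\beta}\Big(\frac1{\omega_R-\beta}+\frac1{\omega_L+\beta}\Big)\ne0 .
$$

At our idle point the second-order estimate is about $-2$ MHz. Equation (14) includes this coupling during the gate, but it would need to be refocused over long idle periods.

## IV. Conclusions

We have proved that the Coulomb interaction supports a CZ gate with $F>0.9998$ in less than 3.4 ns, at the energy scales proposed for electrons on helium. The bound covers every motional level of the one-dimensional model. It lies below the decoherence scale $\Gamma T\approx6\times10^{-4}$ obtained from the rate $\Gamma/2\pi=3\times10^4$ Hz quoted in Ref. [4].

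The result has three limitations. Like the fidelities of Ref. [5], it neglects noise, screening and transverse motion. The proof locates the parameters in a box, so their precise values must come from calibration. Finally, we have not fitted the wells (3) to a particular set of electrodes. The conditions (10) apply to any real trap Hamiltonian with isolated bands, so they can serve as the targets of such a fit.

## Appendix A: The single-particle basis sets

Lists of numbers in the appendices are indexed from $n=0$ or $N=0$. All bounds hold uniformly over Eq. (2), $J\le2.4$ and $\lambda\in[-0.08,0]$.

**Moments.** First omit the walls of the right well. By the Gegenbauer recurrence, $Y=\sin(\sqrt\beta y)/\sqrt\beta$ connects the low eigenstates only to their neighbors, with

$$
Y_{n,n+1}^2=\frac{(n+1)[2\omega+(n-1)\beta]}{4[\omega+(n-\frac12)\beta][\omega+(n+\frac12)\beta]} .
$$

This determines $\langle Y^2\rangle_n$ and $\langle Y^4\rangle_n$.

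In the right well $|y|\le|Y|$. In the left well, Huygens' inequality and convexity give $y^k\le(2Y^k+\Theta^k)/3$ for even $k$, where $\Theta=\tan(\sqrt\beta y)/\sqrt\beta$. Beta integrals give $\langle\Theta^2\rangle_n=(2n+1)/(2\omega-2\beta)$ and $\langle\Theta^4\rangle_n\le(0.007,0.035,0.093,0.19)$. For both wells, therefore,

$$
\langle y^2\rangle_n\le a_n=(0.042,0.132,0.251,0.42),\qquad \langle y^4\rangle_n\le b_n=(0.0053,0.032,0.107,0.28). \tag{A1}
$$

In the right well these bounds also hold for the moments of $Y$.

**Dipole elements.** For a real function $r(y)$, summing the oscillator-strength sum rule over $i\le n$ gives

$$
\sum_{i\le n<k}(\epsilon_k-\epsilon_i)\,r_{ik}^2=\tfrac12\sum_{i\le n}\langle r'^2\rangle_i .
$$

Take $r=y-Y$. Then $r_{ik}=y_{ik}$ for $k\ge i+3$, and $\langle r'^2\rangle_i\le\beta^2b_i/4$. The terms with $k\ge i+3$ thus contribute at most $0.146\sum_{i\le n}b_i$ to the sum rule for $r=y$, whose total is $(n+1)/2$. By parity, the only other term is that of $y_{n,n+1}$. Hence

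$$
y_{n,n+1}=\sqrt{\frac{n+1}{2(\omega+n\beta)}}\,(1-\varepsilon_n),\qquad 0\le\varepsilon_n\le(0.001,0.003,0.01). \tag{A2}
$$

Dividing the same bound by $\epsilon_{n+3}-\epsilon_n\ge(35.7,32.5,29.3)$ shows that the part of $y|n\rangle$ orthogonal to $|n\pm1\rangle$ has norm at most $e_n=(0.005,0.013,0.028)$.

**Walls.** For $n\le3$, the right-well eigenfunctions are smaller than $10^{n-7}$ at $|y|=2$. Subtract a constant (even $n$) or a linear function (odd $n$) to meet the boundary condition. The residual is at most $180\times10^{n-7}$, and levels of equal parity are more than 18 apart. The standard residual bounds then show that the walls change these states by less than $10^{n-6}$ in norm and their energies by less than $10^{-5}$. Higher levels can only rise. The rounded constants absorb these changes.

**Gaps.** Differences of the $D_{mn}$ are affine in $\lambda$, so it suffices to check them at the ends of an interval. For a state in a band $N\le2$:

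1. Every state of another band is at least 8.6 away.
2. Every state of a band $N'$ with $|N'-N|\ge2$ is at least 20.5 away.
3. No difference between bands vanishes on $[-0.214,0.17]$. On $[-0.08,0]$ its logarithmic derivative is therefore at most 7.5 in modulus.

## Appendix B: The Coulomb matrix elements

We have $J_\lambda\le2.41$ and $d\ge12.88$. Hence $|u|\le0.081|y_L|\le0.132$ and $|v|\le0.078|y_R|\le0.156$, which gives $0<f\le1.65$.

We also have $|\partial_u\ln f|,|\partial_v\ln f|\le2.01$, $|\partial_\lambda u|\le0.072$, $|\partial_\lambda v|\le0.078$ and $|\partial_\lambda\ln J_\lambda|\le0.081$. Together these give the pointwise bound

$$
|\partial_\lambda W|\le0.39\,|W|. \tag{B1}
$$

**Parity components.** Split $f$ into parts that are even (e) or odd (o) in $u$ and $v$. Since $f(-u,-v)=\tfrac12\sum_{i,j}\binom{i+j+2}{i+1}u^iv^j$, each part has coefficients of one sign. The following ratios are therefore largest at $|u|=|v|=0.156$, where evaluation gives

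$$
\frac{|f_{oe}|}{|u|},\frac{|f_{eo}|}{|v|}\le1.71,\qquad 0\le\frac{f_{oo}}{uv}\le3.41,\qquad 0\le\frac{f_{ee}-1}{u^2+v^2}\le2.22. \tag{B2}
$$

In particular, $|f_{oo}|\le0.38\sqrt{u^2+v^2}$ and $f_{ee}-1\le0.46\sqrt{u^2+v^2}$.

**Elements within a band.** Only $f_{ee}$ contributes to $g,g_L,g_R$. By the Cauchy–Schwarz inequality, its deviation from 1 changes $g_{L,R}/J_\lambda$ by at most

$$
2.22\,(0.081)^2\Big(\sqrt{a_0b_1a_2}+a_1\sqrt{b_0}\Big)<4.1\times10^{-4},
$$

and changes $g/J_\lambda$ by at most $1.6\times10^{-4}$. With Eq. (A2),

$$
g=\frac{J}{\sqrt{624}}(1\pm0.01),\qquad g_L=\frac{J}{\sqrt{338}}(1\pm0.015),\qquad g_R=\frac{J}{\sqrt{288}}(1\pm0.015). \tag{B3}
$$

Each coupling varies by less than 2% along the ramp.

The rest of $PWP$ comes from $f_{oo}$. It is a positive operator bounded by $0.052\,Py_L^2y_R^2P$. Taking traces in each parity sector bounds its norm by $(1.0,2.9,11)\times10^{-4}$. In particular, $\|PWP\|\le0.2$.

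**Elements between bands.** Write $QWP=C+R$. Here $C$ contains the elements of $J_\lambda y_Ly_R$ from $|mn\rangle$ to $|m+1,n+1\rangle$ and $|m-1,n-1\rangle$. With sums over $m+n=N$, define

$$
\alpha_N^2=\sum a_ma_n,\qquad \nu_N^2=2(0.081)^2\sum b_ma_n,\qquad \mu_N^2=2\sum e_m^2a_n .
$$

The four parity components of $W|mn\rangle$ are mutually orthogonal, and $1.71^2+0.38^2<3.07$. Therefore

$$
\|WP\|_2\le2.41\sqrt{3.07\nu_N^2+(\alpha_N+0.46\nu_N)^2}\le w_N=(0.11,0.27,0.49,0.80),
$$

$$
\|R\|_2\le2.41\sqrt{3.07\nu_N^2+(\mu_N+0.46\nu_N)^2}\le r_N=(0.010,0.028,0.063). \tag{B4}
$$

The first estimate, applied to single states, gives $\|W|mn\rangle\|\le0.631$ for the states reached by $C$. Equation (A2) gives

$$
\|C\|\le(0.097,0.143,0.217),\qquad \|C\|_2\le(0.097,0.194,0.324).
$$

**High levels.** On the two domains, $U_L\ge59.4\,y_L^2$ and $U_R\ge21.6\,y_R^2$. The zero-point energy omitted from $D$ is below 12.7. The arithmetic–geometric mean inequality for the two commuting one-body Hamiltonians then gives

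$$
\|W\psi\|\le\frac{2.41\times1.65\,\|(D+12.7)\psi\|}{2\sqrt{59.4\times21.6\,(1-\lambda^2)}}\le0.056\,\|(D+12.7)\psi\|. \tag{B5}
$$

Let $j$ belong to band $N\le2$, so that $D_j\le27.1$, and let $\psi=Q\psi$. Split $\psi$ into its parts with $m+n\le3$ and $m+n\ge4$. Relative to $\|(D-D_j)\psi\|$, the first part has a bound $(\sum_Nw_N^2)^{1/2}/8.6<0.115$. The second has a bound $0.056\,(1+39.8/20.5)<0.165$. Adding in quadrature,

$$
\|W\psi\|\le0.21\,\|(D-D_j)\psi\|. \tag{B6}
$$

## Appendix C: The exact band subspaces

Define $\mathcal LX=DX-XD$ and $V=PW(P+X)$. Equation (6) is equivalent to

$$
\mathcal LX=-QW(P+X)+XV. \tag{C1}
$$

**Existence.** Put $X=X^0+Z$ with $\mathcal LX^0=-C$. The energy denominators in $X^0$ exceed 22.7 in modulus, and their $\lambda$ derivatives are below 1.2. Thus

$$
\|X^0\|_2\le k_N=(0.0043,0.0086,0.0143),\qquad \|WX^0\|_2\le0.64\,k_N .
$$

The remainder must satisfy $\mathcal LZ=-R-QWX+XV$. Consider the ball

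$$
\|\mathcal LZ\|_2\le z_N=(0.018,0.047,0.100).
$$

On it, $\|X\|_2\le k_N+z_N/8.6\le0.026$ and $\|V\|\le0.22$. By Eq. (B6), the right-hand side has norm at most

$$
r_N+0.64k_N+0.21z_N+0.22\,(k_N+z_N/8.6)\le z_N .
$$

Its Lipschitz constant is at most $0.21+0.22/8.6+0.026\times0.21<1/4$. The contraction theorem gives a real solution, which is continuous in the parameters and differentiable in $\lambda$.

The three invariant subspaces have energies below 28. By Eq. (B5), $H>32$ on the span of the states with $m+n\ge3$. The min–max principle therefore shows that we have found the six lowest levels.

**Proof of Eq. (15).** Differentiate Eq. (C1) with respect to $\lambda$, and absorb the terms linear in $X'$ using the Lipschitz bound. Gap property 3 and Eq. (B1) give

$$
\tfrac34\|\mathcal LX'\|_2\le1.2k_N+7.5z_N+0.391\,(w_N+0.64k_N+0.21z_N)\le(0.186,0.475,0.971).
$$

Differentiating $\Pi_N(P+X)=P+X$ gives $\Pi_N'(P+X)=(1-\Pi_N)X'$. Since $P+X$ does not decrease norms on the band,

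$$
\|\Pi_N'\Pi_N\|_2\le\|X'\|_2\le\|\mathcal LX'\|_2/8.6 .
$$

Integration over an interval of length 0.08 proves Eq. (15).

**Proof of Eq. (16).** We have $PWX=C^TX^0+C^TZ+R^TX$. The first term is diagonal. In units of $10^{-4}J_\lambda^2$, Eq. (A2) gives the approximate entries

- $-0.64$ for $|00\rangle$;
- $-1.14$ and $-1.45$ for $|10\rangle$ and $|01\rangle$;
- $-1.53$, $-1.92$ and $-2.47$ for $|20\rangle$, $|11\rangle$ and $|02\rangle$.

Over the whole parameter range, they differ from $-0.65(N+1)$ by at most $(0.02,0.2,0.6)$.

The second term is at most $\|C\|z_N/20.5$, because $C$ changes the band index by two. The third is at most $r_N(k_N+z_N/8.6)$. Adding the $f_{oo}$ part of $PWP$ gives totals below $(0.3,1.2,4.2)\times10^{-3}$.

## Appendix D: Finding the gate configuration

### 1. Comparison with a sudden switch

The vector $\xi=P\varphi$ has norm at most one and obeys $i\dot\xi=H_N\xi+iP\dot\Pi_N\varphi$. The vector $\dot\Pi_N\varphi$ is orthogonal to the range of $P+X$, so the last term integrates to at most $\|X\|\eta_N$.

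We compare $\xi$ with a solvable evolution by making four replacements. Duhamel's formula and the residual bound for eigenvectors give their costs.

1. Replacing $H_N$ by $M_N+(N+1)c$ costs $\delta_N$ per unit time.
2. Freezing the couplings at $\lambda=0$ costs 2% of their norm per unit time during the ramp.
3. Replacing the ramp by a step at $t=\tau/2$ costs $0.04\,\sigma^2\|[K,M_N]\|$, where $K=\partial_\lambda D$.
4. Replacing $\xi(0)$ by the eigenvector of the frozen model costs the residual divided by the idle gap.

To verify item 3, apply $e^{i\Lambda(t)K}$ with $\Lambda=\int_0^t(\lambda-\lambda_{\rm step})\,dt'$. This changes only the off-diagonal terms, by at most $|\Lambda|\,\|[K,M_N]\|$. The function $\Lambda$ vanishes after the ramp, and $\int|\Lambda|\,dt=0.08\,\sigma^2/2$.

The commutator norms are $25g$ for $N=1$ and at most $26.1G$ for $N=2$, where $G=(g_L^2+g_R^2)^{1/2}$. From now on the couplings are those at $\lambda=0$, so that

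$$
0.0693\le g\le0.0971,\qquad 0.138\le G\le0.196 .
$$

### 2. The single-excitation band

The detuning changes from $-3$ to $-1$. After a sudden switch, the amplitudes of the state on the new eigenvectors are $\cos\vartheta$ and $\sin\vartheta$, with

$$
\vartheta=\tfrac12\big[\arctan2g-\arctan(2g/3)\big],\qquad \sin\vartheta\ge0.0457 .
$$

At $t=\tau$, the amplitudes of $\varphi_{10}$ on the exact eigenstates differ from those of the sudden model by less than 0.018. The contributions are 0.0053 from items 1 and 2, 0.0097 from item 3, and 0.0011 from item 4. The eigenvectors at $\lambda=0$ add 0.0012, and terms of order $\|X\|^2$ and $\|X\|\eta_1$ add 0.0005.

During the hold, the relative phase of the two amplitudes advances exactly at the rate $\Omega=E_2-E_1$. By Eq. (16), $1.007\le\Omega\le1.022$. At $T/2$ this phase is $-\Omega s+\theta_*$. The offset $\theta_*$ is independent of $s$, continuous in $(J,p,q)$, and satisfies

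$$
|\theta_*|\le\arcsin\frac{0.018}{0.0457}+\arcsin\frac{0.018}{0.99}+\delta_1\tau<0.43 .
$$

We choose $s=(3\pi+\theta_*)/\Omega$. This enforces condition (i) exactly and defines a continuous function $s(J,p,q)\in[8.8,9.8]$. In particular, $T/2\le10.64$.

### 3. The double-excitation band

We use the basis

$$
|11\rangle,\qquad |B\rangle=\frac{g_L|20\rangle+g_R|02\rangle}{G},\qquad |B_\perp\rangle=\frac{g_R|20\rangle-g_L|02\rangle}{G}.
$$

At $\lambda=0$,

$$
M\equiv M_2-D_{11}=\begin{pmatrix}0&G&0\\G&\tilde p&\tilde q\\0&\tilde q&\tilde p'\end{pmatrix},\qquad \tilde p'=\tilde p+\Big(\frac{g_R}{g_L}-\frac{g_L}{g_R}\Big)\tilde q .
$$

Equations (12) and (B3) give

$$
|\tilde p-p|\le0.0013,\quad |\tilde q-q|\le0.003|q|,\quad |\tilde p'-\tilde p|\le0.0093,\quad |\tilde p'|\le0.042 .
$$

At idle, $D_{20}-D_{11}\in[-2.12,-2.00]$ and $D_{02}-D_{11}\in[1.84,1.96]$. The middle eigenvalue of the frozen model lies within 0.004 of $D_{11}$. Its unit eigenvector $\mathbf n=(n_1,n_B,n_\perp)$ satisfies

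$$
n_1\ge0.994,\qquad |n_B/n_1|\le0.1G,\qquad 0.48G\le n_\perp/n_1\le0.53G .
$$

Items 1–4 cost 0.0447, 0.0066, 0.0204 and 0.0046. Normalization and the term $\|X\|\eta_2$ add less than 0.001. Hence

$$
\big\|e^{i\chi}\xi(T/2)-e^{-i\theta}e^{-iMs}\mathbf n\big\|\le0.08,\qquad |\theta|\le10.64\,(2\delta_1+\delta_0)+0.002\tau<0.033. \tag{D1}
$$

**Eigenvalues.** The characteristic polynomial of $M$ changes sign between $0$ and $\tilde p'$, so the middle eigenvalue $\varepsilon_0$ lies between them. Its eigenvector is proportional to

$$
(-\tilde qG,\,-\tilde q\varepsilon_0,\,r),\qquad r=G^2+\varepsilon_0(\tilde p-\varepsilon_0)=G^2(1\pm0.021).
$$

The eigenvalue equation gives $b\equiv\tilde p'-\varepsilon_0=\tilde q^2\varepsilon_0/r$, with $|b|\le0.004$.

Write the outer eigenvalues as $\varepsilon_\pm=m\pm h$. The trace and the principal minors give

$$
2m=\tilde p+b,\qquad h^2=G^2+\tilde q^2+m^2+b(\varepsilon_0-\tilde p).
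$$

Together with interlacing, this yields

$$
|m|\le0.019,\qquad G^2\le h^2\le G^2+0.0022,\qquad 1.21\le hs\le1.97. \tag{D2}
$$

**Overlaps.** Let $o_0,o_\pm$ be the overlaps of $\mathbf n$ with the normalized eigenvectors of $M$. The explicit eigenvector gives

$$
o_0=\frac{n_1}{\mathcal N}\Big[\frac r{G^2}\frac{n_\perp}{n_1}-\frac{\tilde q}G(1\pm0.005)\Big],\qquad 0.979\le\mathcal N\le1.07 .
$$

Thus $|o_0|\le0.25$ throughout the box. On its $q$ faces,

$$
o_0\ge0.093\ \text{ at }q=-0.005,\qquad o_0\le-0.093\ \text{ at }q=0.042. \tag{D3}
$$

Next, $|\mathbf n^TM\mathbf n|\le0.223G^2$, and

$$
\mathbf n^TM\mathbf n=h(o_+^2-o_-^2)+m(1-o_0^2)+\varepsilon_0o_0^2 .
$$

It follows that $|o_+^2-o_-^2|\le0.19$ and $o_+^{-2}+o_-^{-2}\le4.45$.

### 4. Existence of a solution

Let $\rho_0,\rho_\pm$ be the components of $\operatorname{Re}[e^{i\chi}\xi(T/2)]$ along the eigenvectors of $M$. By Eq. (D1) and the Cauchy–Schwarz inequality,

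$$
\begin{aligned}
\mathcal F_J&\equiv\tfrac12(\rho_-/o_-+\rho_+/o_+)=\cos(hs)\cos(ms+\theta)\pm0.085,\\
\mathcal F_p&\equiv\tfrac12(\rho_-/o_--\rho_+/o_+)=\sin(hs)\sin(ms+\theta)\pm0.085,\\
\mathcal F_q&\equiv\rho_0=o_0\cos(\varepsilon_0s+\theta)\pm0.08 .
\end{aligned}
$$

These are continuous functions of $(J,p,q)$. We check their signs on the faces of the box.

- **The $J$ faces.** Throughout the box, $\cos(ms+\theta)\ge0.976$. By Eqs. (B3) and (D2), $hs\le1.47$ at $J=1.75$ and $hs\ge1.668$ at $J=2.4$. The leading term of $\mathcal F_J$ is above $0.094$ on the first face and below $-0.094$ on the second.

- **The $p$ faces.** At $p=\pm0.031$, the quantities $\tilde p,\tilde p',\varepsilon_0,b$ all have the sign of $p$, or vanish. Hence $\pm(ms+\theta)\ge0.0148\times8.8-0.033>0.097$. Since $\sin(hs)\ge0.92$, the leading term of $\mathcal F_p$ has the sign of $p$ and modulus above $0.089$.

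- **The $q$ faces.** Throughout the box, $\cos(\varepsilon_0s+\theta)\ge0.90$. By Eq. (D3), the leading term of $\mathcal F_q$ has opposite signs on the two faces and modulus above $0.083$.

In each case the leading term exceeds the error. The Poincaré–Miranda theorem [15] states that a continuous map from a box in $\mathbb R^n$ to $\mathbb R^n$ has a zero if each component takes opposite signs on its own pair of opposite faces. All three functions therefore vanish at some point of the box.

At that point $\operatorname{Re}[e^{i\chi}\xi]=0$. Since $\varphi_{11}=(P+X)\xi$ with $X$ real, condition (ii) holds. Condition (i) holds by the choice of $s$, which completes the proof of Eq. (14).
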